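# Optimal nonreciprocal bandwidth of spinning cavities with multiple coupling points

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine which transmission spectra can be produced by spinning cavities coupled at any number of points to a passive reciprocal network. Within coupled-mode theory, and with retardation retained, the amplitudes $t_L$ and $t_R$ for the two directions obey

$$\int d\omega\,\arcsin\frac{\left|\sqrt{1-|t_L|}-\sqrt{1-|t_R|}\right|}{2}\le\pi\sum_j|\Delta_{F,j}|,$$

where $\Delta_{F,j}$ are the Sagnac shifts. Conversely, every pair of continuous spectra that satisfies this inequality on a band can be approximated uniformly. The largest bandwidth of ideal isolation is therefore $6\sum_j|\Delta_{F,j}|$, three times the total mode splitting. We construct a device with one lossless spinning cavity that is exactly transparent in one direction at all frequencies. It blocks the other direction, to any prescribed level, over a band that approaches the optimum. With ten coupling points, it gives 40 dB of isolation over at least $5.58\Delta_F$, whereas no device can exceed $6.04\Delta_F$.

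## 1. Introduction

Waveguide quantum electrodynamics (QED) describes localized quantum systems that exchange photons with a one-dimensional continuum [1]. When an emitter touches the waveguide at several points, the emitted fields interfere, and its decay rate and level shift depend on frequency [2]. The coupling amplitudes of such a "giant atom" can be chosen to imitate a structured environment [3].

Optical isolators protect the nodes of a network from returning light. One magnet-free isolator is a spinning whispering-gallery resonator, whose counterpropagating modes are shifted by $\pm\Delta_F$ through the Sagnac effect [4]. Liu, Lin, Li and Wang [5] combined rotation with multiple coupling points. They predicted chiral emission, complete transmission in one direction over the whole frequency band, and about 17 dB of isolation with two cavities. Chen recently extended this setting to optomechanical cooling and squeezing [6]. The all-band prediction of Ref. [5] evaluates the waveguide phases at the two cavity resonances. We show below that it fails when the phases are evaluated at the photon frequency.

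This raises the question of how much isolation bandwidth a given rotation speed can supply. Known limits address related problems. Nonreciprocity does not relax the time–bandwidth relation of a cavity [7], and material loss restricts isolation at a single frequency [8]. The closest result is the Bode–Fano [9] bound of Kord, Sounas, Xiao and Alù [10] for a symmetric circulator with three identical matching filters. It tends to zero as the matching is made perfect, and it does not cover other ways of embedding the nonreciprocal element.

In this work, we solve the problem for all passive reciprocal embeddings. We first construct a single-cavity isolator with exact one-way transparency at every frequency. Its bandwidth approaches $6\Delta_F$ at any required isolation level, without the logarithmic Bode–Fano penalty. We then prove the sum rule stated in the abstract, for any number of cavities and coupling points and for arbitrary loss, backscattering and delay. Finally, we show that the sum rule is the only restriction on the two transmission spectra.

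The construction draws on the eigenvalue design of circulators [11], all-pass phase-difference networks [12] and lossless network synthesis [13]. One step of the bound adapts the Birman–Krein theory of scattering phases [14,15]. To our knowledge, the sharp transmission inequality, its converse and the optimal isolator are new.

Section 2 treats one spinning resonator and gives the construction. Section 3 treats many resonators in a general network and proves the sum rule and its converse. Section 4 concludes.

## 2. One Spinning Resonator with Multiple Coupling Points

### 2.1 Hamiltonian and Input–Output Relations

We use the resonator model of Ref. [5]. With $\hbar=1$, the clockwise and counterclockwise modes $c_+$ and $c_-$ have the Hamiltonian

$$H_c=(\omega_c+\Delta_F)c_+^\dagger c_++(\omega_c-\Delta_F)c_-^\dagger c_-+J(c_+^\dagger c_-+c_-^\dagger c_+).\tag{1}$$

Here $J$ is the backscattering rate. The Sagnac shift is $\Delta_F=(nR\Omega\omega_c/c)(1-n^{-2})>0$ for radius $R$, refractive index $n$ and angular speed $\Omega$. Each mode has intrinsic loss rate $\kappa_c$.

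A stationary waveguide meets the resonator at $N$ points with amplitudes $k_m$, whose phases are set by the azimuthal positions of the points. The section between points $m$ and $m+1$ has transmission $\zeta_m(\omega)$ in both directions. For a delay line, $\zeta_m=e^{i\omega\tau_m}$. For a short section carrying a stationary, lossless, side-coupled ring,

$$\zeta_m(\omega)=\frac{\omega-\bar q_m}{\omega-q_m},\qquad \operatorname{Im}q_m<0.\tag{2}$$

We call this an all-pass ring. Bars denote complex conjugation, applied to the coefficients in the case of polynomials.

For fields varying as $e^{-i\omega t}$, with primes marking left-going fields, the equations of motion and local input–output relations are

$$\begin{aligned}
\dot c_+&=-[i(\omega_c+\Delta_F)+\Gamma_c]c_+-iJc_-+\textstyle\sum_m k_mc_{m,\rm in},\\
\dot c_-&=-[i(\omega_c-\Delta_F)+\Gamma_c]c_--iJc_++\textstyle\sum_m\bar k_mc'_{m,\rm in},\\
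c_{m,\rm out}&=c_{m,\rm in}-\bar k_mc_+,\qquad c_{m+1,\rm in}=\zeta_mc_{m,\rm out},\\
c'_{m,\rm out}&=c'_{m,\rm in}-k_mc_-,\qquad c'_{m,\rm in}=\zeta_mc'_{m+1,\rm out},
\end{aligned}\tag{3}$$

where $2\Gamma_c=\kappa_c+\sum_m|k_m|^2$. Define $Z_m=\prod_{l<m}\zeta_l$ and

$$F=\sum_mk_mZ_m,\qquad \Sigma=\frac12\sum_m|k_m|^2+\sum_{m>l}k_m\bar k_l\frac{Z_m}{Z_l}.\tag{4}$$

On the real axis, $2\operatorname{Re}\Sigma=|F|^2$. Since $\Sigma$ is bounded and analytic in the upper half-plane, $\operatorname{Re}\Sigma\ge0$ there too.

Eliminating the internal fields gives the same self-energy $\Sigma$ for both modes. With

$$D_\pm=i(\omega_c\pm\Delta_F-\omega)+\kappa_c/2+\Sigma(\omega),$$

the transmission amplitudes for incidence from the left and right are

$$t_L=Z_N\left[1-\frac{|F|^2D_-}{D_+D_-+J^2}\right],\qquad t_R=Z_N\left[1-\frac{|F|^2D_+}{D_+D_-+J^2}\right].\tag{5}$$

We write $T_{L,R}=|t_{L,R}|^2$. Replacing $\zeta_m(\omega)$ by its value at $\omega_c\pm\Delta_F$ for the mode $c_\pm$ gives the approximation used in Ref. [5].

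### 2.2 Limits of a Single Waveguide

In this geometry, $T_R=1$ at a given frequency implies $T_L=1$ at that frequency. If $\kappa_c=0$, the two-port scattering matrix is unitary, so $T_L=T_R$. If $\kappa_c>0$, complete transmission excludes absorption, so both mode amplitudes vanish. This forces $F(\omega)=0$, and then $T_L=1$ by Eq. (5). Destructive interference thus decouples both directions at once.

For $J=0$ we can also bound the bandwidth. Equation (5) gives

$$1-T_{L,R}=\frac{\kappa_c|F|^2}{|D_\pm|^2},\qquad |t_L-t_R|=\frac{2\Delta_F|F|^2}{|D_+D_-|},$$

and hence

$$\kappa_c|t_L-t_R|=2\Delta_F\sqrt{(1-T_L)(1-T_R)}.\tag{6}$$

On the real axis, $|t_L|=|r|$ with $r=1-\kappa_c/D_+$. The function $r$ is analytic and bounded by one in the upper half-plane, and $|r(iy)|\ge1-\kappa_c/y$. The Poisson inequality for $\ln|r|$, as $y\to\infty$, gives the Bode–Fano bound

$$\int\ln(1/|t_L|)\,d\omega\le\pi\kappa_c.$$

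Suppose that $|t_R|\ge a>b\ge|t_L|$ on a band of width $B$. Combining this bound with Eq. (6) gives

$$B\le2\pi\Delta_F\,\frac{\sqrt{(1-a^2)(1-b^2)}}{(a-b)\ln(1/b)}.\tag{7}$$

For $T_R\ge0.9$ and $T_L\le10^{-4}$, this is $B\le0.46\Delta_F$, however many coupling points are used. To do better, we use the resonator as a phase shifter rather than an absorber.

### 2.3 Control of the Nonreciprocal Phase

Set $\kappa_c=J=0$, and denote the amplitudes $t_L$ and $t_R$ of Eq. (5) by $s_+$ and $s_-$. Then

$$s_\pm=-Z_N\frac{\bar D_\pm}{D_\pm},\qquad \frac{s_+}{s_-}=e^{-2i\alpha},\qquad \alpha=\arg\frac{D_+}{D_-}.\tag{8}$$

The coupling points allow $\alpha(\omega)$ to be prescribed.

**Lemma 1.** *Let $A(\omega)$ be a real polynomial of degree $2N\ge2$ that is positive on the real axis. A resonator with $N$ coupling points, $N-1$ all-pass rings and a suitable $\omega_c$ realizes $\cot\alpha=A$. Its Sagnac shift is*

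$$\Delta_F=\frac1{2\pi}\int\alpha(\omega)\,d\omega.\tag{9}$$

*Proof.* Put $\alpha=\operatorname{arccot}A$. This is the argument of $A+i$, and it returns to zero at both ends of the real axis. Therefore $A+i$ has $N$ zeros in each half-plane, and

$$A+i=\lambda P_+\bar P_-,\qquad\lambda>0,$$

where $P_\pm$ are monic of degree $N$ with zeros in the lower half-plane.

The function $h=P_+/P_-$ has argument $\alpha$ on the real axis, where $\operatorname{Im}h=1/(\lambda|P_-|^2)>0$. Being bounded and analytic, it has $\operatorname{Im}h>0$ throughout the closed upper half-plane.

At infinity, write $h=1-2\Delta_F/\omega+O(\omega^{-2})$. This defines a real $\Delta_F$, because the coefficient of $\omega^{2N-1}$ in $A+i$ is real. Integrating $\ln h$ around a large upper semicircle gives Eq. (9), so $\Delta_F>0$.

The polynomial $Q=(P_--P_+)/(2\Delta_F)$ is monic of degree $N-1$. Its zeros $q_m$ lie in the lower half-plane, since $h\ne1$ in the closed upper one. The functions $\tilde D_\pm=-iP_\pm/Q$ satisfy

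$$\tilde D_+-\tilde D_-=2i\Delta_F,\qquad \operatorname{Re}\tilde D_\pm=\frac{2\Delta_F\operatorname{Im}h}{|h-1|^2}=\frac1{2\lambda\Delta_F|Q|^2},$$

the second relation holding on the real axis.

Use the zeros $q_m$ in Eq. (2). Each $Z_m$ has one more pole than its predecessor, counting multiplicity. The $N$ polynomials $QZ_m$ are therefore independent and span the polynomials of degree at most $N-1$. We can thus solve the linear equations

$$\sum_mk_mQZ_m=(\lambda\Delta_F)^{-1/2}\tag{10}$$

for the coupling amplitudes.

With this choice, $\operatorname{Re}\Sigma=|F|^2/2=\operatorname{Re}\tilde D_-$ on the real axis. Both $\Sigma$ and $\tilde D_-+i\omega$ are bounded and analytic in the upper half-plane, so they differ by an imaginary constant. Absorbing this constant in $\omega_c$ gives $D_\pm=\tilde D_\pm$, and hence $D_+/D_-=h$. ∎

Equation (9) is an instance of the known area rule for the spectral shift of a rank-one perturbation [15,16]. Rotation fixes the area under $\alpha$, while the coupling points fix its shape.

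### 2.4 One-Way Transparency and Broadband Isolation

We now place a plain reference waveguide beside the meandering one. Their four ends have the scattering matrix

$$\mathbb S=\begin{pmatrix}0&s_-\\s_+&0\end{pmatrix}\oplus\begin{pmatrix}0&1\\1&0\end{pmatrix}.\tag{11}$$

Connect these ends to four external ports through a stationary lossless network with forward transfer matrix $\mathcal U(\omega)$. By reciprocity its backward transfer matrix is $\mathcal U^T$, so the device has scattering matrix $\mathcal U^T\mathbb S\,\mathcal U$. Ports 1 and 2 are the left and right signal ports, and ports 3 and 4 end in absorbers. From here on, $t_L$ and $t_R$ refer to the whole device.

The next lemma is a form of the classical factorization of lossless networks [13].

**Lemma 2.** *Let $x_1,x_2$ be nonzero rational functions with values in $\mathbb C^4$, such that $x_1^\dagger x_2=0$ on the real axis. Finitely many fixed couplers and all-pass rings realize*

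$$|t_L|=\frac{|x_2^T\mathbb Sx_1|}{\|x_1\|\|x_2\|},\qquad |t_R|=\frac{|x_1^T\mathbb Sx_2|}{\|x_1\|\|x_2\|}.\tag{12}$$

*Proof.* Multiplication by scalar functions does not change Eq. (12). We may therefore take each $x_j$ to be a polynomial vector with no real zero. Factor $\|x_j\|^2=|d_j|^2$, where the polynomial $d_j$ has its zeros in the lower half-plane. Then $W=(x_1/d_1,\,x_2/d_2)$ is bounded and analytic in the upper half-plane, and $W(\bar\omega)^\dagger W(\omega)=1$ identically.

Let $q$ be a pole of $W$, and let $\Pi$ project onto the range of its leading Laurent coefficient. The last identity forces $\Pi W(\bar q)=0$. Consequently,

$$W'=\left(1-\Pi+\frac{\omega-q}{\omega-\bar q}\,\Pi\right)W$$

has the same properties as $W$, with the order of the pole at $q$ reduced by one. Repeating this step leaves a constant isometry.

Thus $W$ forms the first two columns of a product $\mathcal U$ of constant unitaries and factors $1-\Pi+\Pi\,(\omega-\bar q)/(\omega-q)$. Each such factor consists of at most two all-pass rings between fixed couplers. ∎

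To obtain one-way transparency, choose

$$x_2=\left(\sqrt2,\ \sqrt2,\ 1,\ -s_+-s_-\right)^T,\qquad x_1=\overline{\mathbb Sx_2}.\tag{13}$$

These vectors are orthogonal at every real frequency, because

$$x_1^\dagger x_2=x_2^T\mathbb Sx_2=2(s_++s_-)-2(s_++s_-)=0.$$

Their squared norms are both $5+4\cos^2\alpha$, and $x_1^T\mathbb Sx_2=\|x_2\|^2$. Using $\mathbb S^\dagger\mathbb S^T=\operatorname{diag}(e^{2i\alpha},e^{-2i\alpha},1,1)$, we also find

$$x_2^T\mathbb Sx_1=x_2^\dagger\mathbb S^\dagger\mathbb S^Tx_2=4\cos2\alpha+1+4\cos^2\alpha.$$

Therefore

$$|t_R|=1,\qquad |t_L|=\frac{3\,|4\cos^2\alpha-1|}{5+4\cos^2\alpha}.\tag{14}$$

The left input is blocked when $\alpha=\pi/3$. By Eq. (9), this value can be held over a width approaching $6\Delta_F$. A balanced Mach–Zehnder isolator needs $\alpha=\pi/2$, which limits it to $4\Delta_F$.

**Theorem 1.** *Let $N\ge1$, $0<\epsilon<1$ and $\Delta_F>0$. There is a device containing one spinning resonator with $N$ coupling points, fixed couplers and $O(N)$ stationary rings, for which $T_R=1$ at every frequency and $T_L\le\epsilon^2$ on a band of width*

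$$B\ge\frac{6\Delta_F}{\Lambda},\qquad \Lambda=\cosh u+\frac{3\sqrt3}{\pi}\,\frac{2N\sinh u+\cosh u}{4N^2-1},\qquad u=\frac{\ln(4/\epsilon)}{2N}.\tag{15}$$

*For fixed $\epsilon$, $\Lambda=1+O(N^{-2})$.*

*Proof.* Let $\xi=2(\omega-\omega_0)/B$, where $\omega_0$ is the band center, and let $\mathcal T_N$ be the Chebyshev polynomial. Apply Lemma 1 with

$$A=z/\sqrt3,\qquad z=1+\epsilon\,\mathcal T_N(\xi)^2.$$

The shift in Eq. (9) is proportional to $B$, so $B$ can be chosen to match the given $\Delta_F$. The vectors in Eq. (13) are rational of degree $O(N)$, so Lemma 2 uses $O(N)$ rings.

For $|\xi|\le1$ we have $1\le z\le1+\epsilon$, and Eq. (14) gives

$$|t_L|=\frac{3(z^2-1)}{3z^2+5}\le\frac{3\epsilon(2+\epsilon)}{8+6\epsilon+3\epsilon^2}\le\epsilon.$$

It remains to estimate the area in Eq. (9). We have $\alpha\le\pi/3$ everywhere. For $\xi=\cosh(u+v)$ with $v\ge0$, we also have $\epsilon\mathcal T_N^2\ge e^{2Nv}$, so $\alpha\le\sqrt3e^{-2Nv}$. Hence

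$$\frac{2\pi\Delta_F}{B}=\int_0^\infty\alpha\,d\xi\le\frac\pi3\cosh u+\sqrt3\int_0^\infty e^{-2Nv}\sinh(u+v)\,dv=\frac\pi3\Lambda.\qquad∎$$

For $N=10$ and $\epsilon=10^{-2}$, Eq. (15) gives $\Lambda<1.075$. The device has no insertion loss and at least 40 dB of isolation over $B\ge5.58\Delta_F$. This is twelve times the upper limit found from Eq. (7), even though that limit allowed 10% loss.

Port matching also gives less. The usual equivalent circuit of a junction circulator with splitting $2\Delta_F$ has loaded quality factor $\omega_c/(2\sqrt3\Delta_F)$ [17]. For that circuit, the Bode–Fano bound used in Ref. [10] becomes $B\le2\sqrt3\pi\Delta_F/\ln(1/|\Gamma|)$, where $\Gamma$ is the reflection amplitude. This is about $2.4\Delta_F$ at 40 dB return loss, and it vanishes as $\Gamma\to0$. Our construction avoids the logarithm because the reference path is shaped independently of the resonator.

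## 3. Many Spinning Resonators in an Arbitrary Network

### 3.1 Hamiltonian and Scattering Matrix

Consider $M$ spinning resonators with shifts $\Delta_{F,j}$. If several mode doublets of one resonator take part, each counts separately.

Replace each pair $(c_+,c_-)$ by the standing waves $(c_++c_-)/\sqrt2$ and $-i(c_+-c_-)/\sqrt2$, and collect these in a vector $\psi$. Combine the right-going and left-going fields at every coupling point in the same way. The equations of motion and local relations become

$$\dot\psi=-i(H_0+V)\psi-\tfrac12kk^T\psi+kb_{\rm in},\qquad b_{\rm out}=b_{\rm in}-k^T\psi.\tag{16}$$

Here $k$ is real, and $H_0$ is real and symmetric. The matrix $H_0$ contains the bare frequencies, the backscattering and any reciprocal coupling between resonators. Intrinsic loss is represented by additional channels ending in absorbers. Rotation enters only through

$$V=\bigoplus_{j=1}^M\Delta_{F,j}\begin{pmatrix}0&i\\-i&0\end{pmatrix}=-V^T.$$

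All stationary components form a network

$$\begin{pmatrix}c_{\rm out}\\b_{\rm in}\end{pmatrix}=\mathcal N(\omega)\begin{pmatrix}c_{\rm in}\\b_{\rm out}\end{pmatrix}.\tag{17}$$

We assume only that it is causal, passive and reciprocal. This means that $\mathcal N$ is analytic in the upper half-plane, with $\|\mathcal N\|\le1$ and $\mathcal N^T=\mathcal N$. The connections must also be well posed, so that $\mathcal L=(1-\mathcal N_{22})^{-1}$ exists in that half-plane. Delays, mirrors, feedback loops, stationary cavities and dispersive absorbers are all allowed.

At each real frequency, we may take $\mathcal N$ to be unitary by adding external ports. Indeed,

$$\begin{pmatrix}\mathcal N&(1-\mathcal N\mathcal N^\dagger)^{1/2}\\(1-\mathcal N^\dagger\mathcal N)^{1/2}&-\mathcal N^\dagger\end{pmatrix}$$

is symmetric and unitary, and it leaves $\mathcal N_{22}$ unchanged.

Eliminating $b_{\rm in}$ and $b_{\rm out}$ gives the scattering matrix

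$$S=C-K^TGK,\qquad G=[-i\omega+i(H_0+V)+\Sigma]^{-1},\tag{18}$$

where

$$\Sigma=k(\mathcal L-\tfrac12)k^T,\qquad K=k\mathcal L\mathcal N_{21},\qquad C=\mathcal N_{11}+\mathcal N_{12}\mathcal L\mathcal N_{21}.$$

The matrices $\Sigma$ and $C$ are symmetric. In the upper half-plane,

$$\Sigma+\Sigma^\dagger=k\mathcal L(1-\mathcal N_{22}\mathcal N_{22}^\dagger)\mathcal L^\dagger k^T\ge0.$$

On the real axis, unitarity of $\mathcal N$ gives

$$C^\dagger C=1,\qquad CK^\dagger=K^T,\qquad \Sigma+\Sigma^\dagger=KK^\dagger,$$

and consequently

$$G+G^\dagger=G^\dagger KK^\dagger G=GKK^\dagger G^\dagger.\tag{19}$$

It follows that $S=C(1-K^\dagger GK)$ is unitary. Reversing all rotations replaces $S$ by $S^T$. The signal amplitudes are $t_L=S_{21}$ and $t_R=S_{12}$.

We need one consequence of causality. In the upper half-plane, $G+G^\dagger\ge0$ and $\|G(iy)\|\le1/y$. The Poisson inequality for the nonnegative harmonic function $\operatorname{Re}G_{ll}$ therefore gives

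$$1\ge y\operatorname{Re}G_{ll}(iy)\ge\frac1\pi\int\frac{y^2}{\omega^2+y^2}\operatorname{Re}G_{ll}(\omega)\,d\omega.$$

Letting $y\to\infty$, we obtain

$$\int(G+G^\dagger)_{ll}\,d\omega\le2\pi.\tag{20}$$

### 3.2 Sum Rule for Nonreciprocal Transmission

Define

$$\Phi(a,b)=\arcsin\frac{\left|\sqrt{1-b}-\sqrt{1-a}\right|}{2}.$$

We first relate this function to the distance between $S$ and $S^T$ at one frequency. The symbols $\|\cdot\|_1$ and $\|\cdot\|_2$ denote the trace and Frobenius norms.

**Lemma 3.** *Let $S$ be unitary, and let $\theta_l\in[-\pi,\pi]$ be the eigenphases of $(S^T)^{-1}S$. Then*

$$\Phi(|S_{12}|,|S_{21}|)\le\frac18\sum_l|\theta_l|.\tag{21}$$

*Proof.* The matrix $U=(S^T)^{-1}S=\bar SS$ satisfies $\bar U=SUS^{-1}$ and $\det U=1$. Its spectrum is therefore closed under conjugation, and the eigenvalue $-1$ has even multiplicity. We can write $U=e^X$, where $X$ is anti-Hermitian and its nonzero eigenvalues occur in opposite pairs. This gives

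$$\|X\|_2\le\frac1{\sqrt2}\sum_l|\theta_l|.\tag{22}$$

Follow the path $S(r)=S^Te^{rX}$ for $0\le r\le1$. Along it, put

$$a_1=|S_{21}(r)|,\qquad a_2=|S_{12}(r)|,\qquad \rho_j=\sqrt{1-a_j},\qquad g=\rho_1-\rho_2.$$

The endpoints are transposes of each other, so $g(0)=-g(1)$. We may assume $g(1)\ne0$. Then each $a_j^2$ is a nonconstant analytic function of $r$, and it equals 0 or 1 at only finitely many points. We differentiate away from these points.

Let $e_1,e_2$ be the port basis vectors. Let $f_1,f_2$ be $S(r)^\dagger e_2$ and $S(r)^\dagger e_1$, with phases adjusted so that $f_j^\dagger e_j=a_j$. Each of these two pairs is orthonormal. With $E_j=e_jf_j^\dagger-f_je_j^\dagger$, we have

$$\frac{da_j}{dr}=\operatorname{Re}(f_j^\dagger Xe_j)=\tfrac12\operatorname{tr}(XE_j),\qquad \frac{dg}{dr}=-\frac14\operatorname{tr}\left[X\left(\frac{E_1}{\rho_1}-\frac{E_2}{\rho_2}\right)\right].$$

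Put $\mu=e_1^\dagger f_2$ and $\nu=f_1^\dagger e_2$. Orthogonality gives

$$\|E_j\|_2^2=2(1-a_j^2),\qquad \operatorname{tr}(E_1^\dagger E_2)=-2\operatorname{Re}(\mu\bar\nu).$$

It also gives $(e_1-f_1)^\dagger(e_2-f_2)=-(\mu+\nu)$. Since $\|e_j-f_j\|^2=2\rho_j^2$, the Cauchy–Schwarz inequality yields

$$\operatorname{Re}(\mu\bar\nu)\le\tfrac14|\mu+\nu|^2\le\rho_1^2\rho_2^2.$$

Therefore

$$\left\|\frac{E_1}{\rho_1}-\frac{E_2}{\rho_2}\right\|_2^2\le2(2-\rho_1^2)+2(2-\rho_2^2)+4\rho_1\rho_2=2(4-g^2).$$

It follows that

$$\left|\frac{d}{dr}\arcsin\frac g2\right|\le\frac{\sqrt2}{4}\|X\|_2.$$

Integration over $r$ gives $2\Phi\le(\sqrt2/4)\|X\|_2$. Equation (22) completes the proof. ∎

**Theorem 2.** *Every device described by Eqs. (16) and (17) satisfies*

$$\boxed{\ \int\Phi(|t_R|,|t_L|)\,d\omega\le\pi\sum_{j=1}^M|\Delta_{F,j}|.\ }\tag{23}$$

*Proof.* First suppose that every mode has an additional intrinsic loss $\kappa>0$. Replace $V$ by $\sigma V$ with $-1\le\sigma\le1$. The loss ensures that $G_\sigma$ exists for all these $\sigma$, so $S_\sigma$ is an analytic path of unitaries from $S^T$ to $S$.

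Since $\partial_\sigma G_\sigma=-iG_\sigma VG_\sigma$, Eqs. (18) and (19) give

$$S_\sigma^\dagger\partial_\sigma S_\sigma=iK^\dagger(G_\sigma-G_\sigma^\dagger KK^\dagger G_\sigma)VG_\sigma K=-iK^\dagger G_\sigma^\dagger VG_\sigma K.$$

Splitting $V$ into its positive and negative parts, and using Eq. (19) again, we obtain

$$\|S_\sigma^\dagger\partial_\sigma S_\sigma\|_1\le\operatorname{tr}\left[|V|(G_\sigma+G_\sigma^\dagger)\right].\tag{24}$$

An analytic family of unitary matrices has analytic eigenphases and orthonormal eigenvectors [18]. Apply this to $S_{-1}^{-1}S_\sigma$, whose eigenphases start at zero. Their derivatives are the diagonal elements of $-iS_\sigma^\dagger\partial_\sigma S_\sigma$ in the eigenbasis, so the sum of their moduli is at most the trace norm in Eq. (24). Reducing the final phases to $[-\pi,\pi]$ cannot increase their moduli. Lemma 3 therefore gives

$$8\,\Phi(|t_R|,|t_L|)\le\int_{-1}^1\operatorname{tr}\left[|V|(G_\sigma+G_\sigma^\dagger)\right]d\sigma.$$

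The matrix $|V|$ is diagonal, with each $|\Delta_{F,j}|$ appearing twice. Integrating over $\omega$ and applying Eq. (20) bounds the right side by $8\pi\sum_j|\Delta_{F,j}|$.

Finally, let $\kappa\to0$. The amplitudes converge at almost every frequency, and Fatou's lemma preserves the inequality. ∎

In particular, if $|t_R|\ge a>b\ge|t_L|$ on a set of frequencies of total width $B$, then

$$B\le\frac{\pi\sum_j|\Delta_{F,j}|}{\Phi(a,b)}.\tag{25}$$

Since $\Phi(1,0)=\pi/6$, the limit for ideal isolation is

$$B_{\max}=6\sum_j|\Delta_{F,j}|.\tag{26}$$

For one resonator with $a=1$ and $b=10^{-2}$, Eq. (25) gives $B<6.04\Delta_F$. The ten-point design of Section 2.4 thus reaches more than 92% of the largest possible bandwidth.

The limit in Eq. (26) is approached for every $M$. By passivity, a device with $T_R=1$ reflects at neither signal port. When such devices are connected in series, their transmission amplitudes multiply. Connecting $M$ devices from Theorem 1 with adjacent bands therefore keeps $T_R=1$ everywhere and gives $T_L\le\epsilon^2$ over a width of at least $6\sum_j|\Delta_{F,j}|/\Lambda$.

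### 3.3 Attainable Transmission Spectra

We now show that Eq. (23) is sharp for every spectral shape, including shapes in which the preferred direction changes with frequency.

**Theorem 3.** *Let $\Delta_1,\dots,\Delta_M>0$. Let $a,b:I\to[0,1]$ be continuous on a compact interval $I$, with*

$$\int_I\Phi(a,b)\,d\omega<\pi\sum_j\Delta_j.$$

*Then $|t_R|=a$ and $|t_L|=b$ can be approximated uniformly on $I$, to any accuracy. It suffices to use $M$ spinning resonators with suitable bare frequencies and shifts $\Delta_{F,j}\le\Delta_j$, together with fixed couplers and all-pass rings.*

Equality in the hypothesis is also allowed, by first perturbing $b$ slightly toward $a$.

*Proof.* Define continuous angles $\alpha_0\in[-\pi/3,\pi/3]$ and $\eta\in[0,\pi/2]$ by

$$\sin\frac{\alpha_0}2=\frac{\sqrt{1-b}-\sqrt{1-a}}2,\qquad \sin\eta\,\cos\frac{\alpha_0}2=\frac{\sqrt{1-b}+\sqrt{1-a}}2.$$

This is possible because the squares of the two right sides sum to at most one. Note that $|\alpha_0|=2\Phi(a,b)$.

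Let $\mathcal R(\mathbf v)$ be the rotation of $\mathbb R^3$ about $\mathbf v$ by the angle $|\mathbf v|$. The vectors $v_\pm=(1,\pm\sin\eta,\pm i\cos\eta)^T/\sqrt2$ are orthonormal, and direct multiplication gives

$$v_\mp^T\,\mathcal R(\alpha_0\hat z)\,v_\pm=1-\left(\sin\eta\cos\frac{\alpha_0}2\pm\sin\frac{\alpha_0}2\right)^2.\tag{27}$$

The upper signs give $b$ and the lower signs give $a$. It remains to realize this rotation and these vectors.

*The phase.* For small $\delta>0$, the function $\alpha_\delta=\sqrt{\alpha_0^2+\delta^2}$ takes values in $(0,\pi/2)$, and its integral over $I$ is below $2\pi\sum_j\Delta_j$. Assign the share $\alpha_j=\alpha_\delta\Delta_j/\sum_l\Delta_l$ to resonator $j$.

Let $\xi$ map $I$ affinely onto $[-1,1]$. Choose a real polynomial $p_j$ uniformly close to $\sqrt{\cot\alpha_j}$ on $I$, and put

$$A_j=p_j^2+\delta'+\left(\frac{\xi}{1+\delta'}\right)^{2m}.$$

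For small $\delta'>0$ and then large $m$, $\operatorname{arccot}A_j$ is uniformly close to $\alpha_j$ on $I$. Its integral over $|\xi|>1$ is at most $\pi\delta'+2(1+\delta')/(2m-1)$. Lemma 1 therefore realizes it with $\Delta_{F,j}<\Delta_j$.

Connect these resonators in series on the meandering waveguide. Equation (11) then holds with $s_\pm=e^{i(\chi\mp\alpha)}$, where $\chi$ is continuous and $\alpha=\sum_j\operatorname{arccot}A_j$ is as close to $\alpha_\delta$ on $I$ as we wish.

*The interferometer.* Let $Y$ be the isometry with columns

$$\frac{e^{-i\chi/2}}{\sqrt2}(1,1,0,0)^T,\qquad \frac{e^{-i\chi/2}}{\sqrt2}(-i,i,0,0)^T,\qquad \frac1{\sqrt2}(0,0,1,1)^T.$$

It satisfies $Y^T\mathbb SY=\mathcal R(\alpha\hat z)$. Let $O(\omega)$ be the rotation about $\hat y$ that takes $\mathbf n=(\delta,0,\alpha_0)/\alpha_\delta$ to $\hat z$. It is continuous, and

$$(YO)^T\,\mathbb S\,(YO)=\mathcal R(\alpha\mathbf n).$$

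For small $\delta$, this is uniformly close to $\mathcal R(\alpha_0\hat z)$. By Eq. (27), the continuous orthonormal vectors $YOv_+$ and $YOv_-$ therefore give the desired amplitudes in Eq. (12), up to an arbitrarily small error.

Approximate these vectors uniformly by polynomial vectors $x_1$ and $\tilde x_2$, and set

$$x_2=(x_1^\dagger x_1)\tilde x_2-(x_1^\dagger\tilde x_2)x_1.$$

On the real axis, $x_2$ is a polynomial vector exactly orthogonal to $x_1$, and it remains close to $YOv_-$ on $I$. Lemma 2 supplies the network. ∎

### 3.4 Effects of Intrinsic Loss and Backscattering

Theorem 2 already includes loss and backscattering, whereas the constructions assume $\kappa_c=J=0$. We can bound their effect on the single-resonator design.

They add to $G^{-1}$ a matrix $\mathcal E$ with $\|\mathcal E\|\le\kappa_c/2+|J|$. If $G'$ is the perturbed response, the scattering matrix changes by $K^TG'\mathcal EGK$. Since $\Sigma$ is symmetric, $\bar KK^T=KK^\dagger$, and so

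$$\|GK\|_2^2=\operatorname{tr}(G+G^\dagger),\qquad \|K^TG'\|_2^2\le\operatorname{tr}(G'+G'^\dagger).$$

By Eq. (20), each trace integrates to at most $4\pi$. The Cauchy–Schwarz inequality then gives, for either direction,

$$\frac1B\int|t'-t|\,d\omega\le\frac{2\pi(\kappa_c+2|J|)}{B}.\tag{28}$$

The band-averaged amplitude error is therefore small when $\kappa_c,|J|\ll\Delta_F$, and this bound does not grow with the number of coupling points.

## 4. Conclusion

We have characterized the transmission spectra of spinning cavities in passive reciprocal networks. A single sum rule is necessary, and it is also sufficient up to arbitrarily small error. It fixes the optimal bandwidth of ideal isolation at three times the total Sagnac splitting. The all-band one-way transparency sought in Ref. [5] is impossible with a bare waveguide, but it is obtained exactly inside a stationary interferometer, together with nearly optimal isolation bandwidth.

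The design needs no minimum rotation speed in the lossless model, since its bandwidth simply scales with $\Delta_F$. For the parameters of Ref. [5], $R=4.73$ mm, $n=1.4$ and a wavelength of 1550 nm, one has $\Delta_F\approx1.3\times10^4\,\Omega$. The rotation rate of 6.6 kHz reported in Ref. [4] then corresponds to an optimal bandwidth of about 0.5 GHz per doublet.

All results are analytical and hold within linear coupled-mode theory. The constructions assume lossless stationary components joined by connections of negligible delay. The bound needs neither assumption. We have not determined the smallest number of components needed for a given accuracy. Finally, the proof of the sum rule uses only the fact that $V$ is Hermitian and antisymmetric. With $\tfrac\pi2\|V\|_1$ on the right side, it therefore applies equally to magnetically split modes and to coupled resonators with a static synthetic flux.
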